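\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage[bookmarks,breaklinks,colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\def\Span{\operatorname{span}}

\title[Jones span, adequacy, and Turaev genus]{The span of the Jones polynomial detects adequacy only in Turaev genus zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 2$, we construct infinitely many non-adequate prime links $L$ of Turaev genus $g$ with $\Span V_L(t)=c(L)-g$. Thus this equation characterizes the adequate links of Turaev genus $g$ if and only if $g\leq 1$.
\end{abstract}

\maketitle

\section{Introduction}
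\label{sec:intro}

One of the first applications of the Jones polynomial $V_L(t)$ \cite{Jones} was the theorem of Kauffman \cite{Kauffman}, Murasugi \cite{Murasugi}, and Thistlethwaite \cite{T87} that the span of $V_L(t)$ is at most the crossing number $c(L)$ of a non-split link, with equality exactly for alternating links. This paper determines how far that characterization extends to adequate links.

Let $D$ be a connected link diagram with $c(D)$ crossings, and let $|\sigma_A(D)|$ and $|\sigma_B(D)|$ be the numbers of circles in its all-$A$ and all-$B$ Kauffman states. We call a crossing an \textit{$A$-chord} if both arcs of its $A$-resolution lie on one circle of the all-$A$ state, and we define \textit{$B$-chords} in the same way. Following Lickorish and Thistlethwaite \cite{LT}, a diagram without chords of either kind is \textit{adequate}, and so is the link it represents. The Turaev surface of $D$ \cite{Turaev} has genus
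\[g_T(D)=\tfrac12\left(c(D)+2-|\sigma_A(D)|-|\sigma_B(D)|\right),\]
and the \textit{Turaev genus} $g_T(L)$ is the least value of $g_T(D)$ over the diagrams of $L$. By work of Bae and Morton \cite{BM} and Dasbach et al.\ \cite{DFKLS}, every non-split link satisfies
\begin{equation}
\label{eq:span}
\Span V_L(t)\leq c(L)-g_T(L).
\end{equation}
Adequate links attain this bound \cite{Abe,T88}. Qazaqzeh, Chbili, and Lowrance \cite{QCL} proved the converse in Turaev genus one: a non-split link has $\Span V_L(t)=c(L)-1$ exactly when it is adequate with $g_T(L)=1$. They conjectured the converse in every genus.

\begin{conjecture}[Qazaqzeh, Chbili, Lowrance]
\label{conj:QCL}
Equality holds in Inequality \eqref{eq:span} only if $L$ is adequate.
\end{conjecture}

Our main theorem decides this conjecture in each Turaev genus.

\begin{theorem}
\label{thm:main}
The equation $\Span V_L(t)=c(L)-g$ characterizes the adequate links among the non-split links of Turaev genus $g$ if and only if $g\leq 1$.

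More precisely, let $g\geq 2$, and write $g-1=s_A+s_B$ with integers $s_A,s_B\geq 0$. There are infinitely many prime, non-split, non-adequate links $L$ such that
\[g_T(L)=g\qquad\text{and}\qquad \Span V_L(t)=c(L)-g,\]
and such that some minimum crossing diagram of $L$ has exactly $3s_A$ $A$-chords and $3s_B$ $B$-chords.
\end{theorem}

In particular, for $g\geq 3$ that diagram can be neither $A$-adequate nor $B$-adequate. Our links have many components. The proof relies on linking numbers and does not produce knots.

An argument for Conjecture \ref{conj:QCL} was proposed in \cite{QC}, and a gap in it is reported in \cite{QCL}. Goyal, Kou, Lee, Wu, Yang, and Zhou \cite{GKLWYZ} verified the conjecture for a family of links of Turaev genus two. Adequacy can be characterized in all genera by the Kauffman polynomial \cite{T88} and, for knots, by the colored Jones polynomial \cite{Kalfagianni,KL}.

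The difficulty in Theorem \ref{thm:main} is the lower bound on $g_T(L)$, because a competing diagram can have arbitrarily many crossings. The usual bounds come from link homologies and concordance invariants \cite{CKS,Lowrance,DL11} or, for excluding genus one, from Jones coefficients \cite{DL18}. We argue geometrically instead. Our links contain large nets of clasped circles, and we prove that almost every ring of a net can be seen in any prime diagram of bounded Turaev genus (Theorem \ref{thm:visible}). This uses Menasco's technique of intersecting a surface with the faces of a diagram \cite{Menasco}, whose extensions to other projection surfaces include \cite{Adams,PT}. The chords come from the configuration that the second proof in \cite{QCL} eliminates by flypes. We attach the nets so that they obstruct those flypes.

Section \ref{sec:background} collects the results we use. Section \ref{sec:links} constructs the links, and Section \ref{sec:visible} proves the visibility theorem. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and apply it to the Kauffman polynomial and the arc index in Section \ref{sec:cor}.

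\section{Background}
\label{sec:background}

We recall what is needed about the Jones polynomial, the Turaev surface, tangles, and cuts in graphs. We regard a diagram as a $4$-valent graph. For a set $U$ of vertices of a graph, $\partial U$ is the set of edges with exactly one end in $U$, and $U$ is \textit{connected} if it induces a connected subgraph. A connected diagram is \textit{prime} if $|\partial U|\geq 4$ for every nonempty proper set $U$ of crossings.

\subsection{The Jones polynomial and adequate links}
The exponents of the Kauffman bracket of a connected diagram $D$ lie between $m=-c(D)-2|\sigma_B(D)|+2$ and $M=c(D)+2|\sigma_A(D)|-2$. Hence $\Span V_L(t)=c(D)-g_T(D)$ whenever the coefficients $a_m$ and $a_M$ in these degrees are nonzero. The state sum gives
\begin{equation}
\label{eq:extreme}
a_M=\pm\sum_Y(-1)^{|Y|},
\end{equation}
where $Y$ ranges over the sets of $A$-chords such that changing the resolutions at $Y$ adds $|Y|$ circles to the all-$A$ state; see \cite{BM}. The formula for $a_m$ is analogous. We also need the following result from \cite{T88}.

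\begin{theorem}[Thistlethwaite]
\label{thm:minimal}
If $L$ is adequate, then each diagram of $L$ with $c(L)$ crossings is adequate.
\end{theorem}

\subsection{The Turaev surface and Tait graphs}
The Turaev surface $\Sigma_D\subset S^3$ is closed and oriented, contains $D$, and is tangent to the projection sphere at the crossings. On $\Sigma_D$ the diagram is alternating and its faces are disks. Abstractly, a neighborhood of $D$ in $\Sigma_D$ is obtained from a planar neighborhood by inserting a half twist along each non-alternating edge \cite{Turaev,DFKLS,AL}.

Let $G$ be the signed Tait graph of a connected diagram $D$, for either shading, and let $v(G)$ be its number of vertices. States correspond to spanning subgraphs $H$, and the state of $H$ has $k(H)+\beta(H)$ circles, where $k$ counts components and $\beta$ is the first Betti number. We choose signs so that the all-$A$ and all-$B$ states correspond to the spanning subgraphs $G_+$ and $G_-$ of positive and negative edges. Then
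\begin{equation}
\label{eq:tait}
g_T(D)=v(G)+1-k(G_+)-k(G_-)=\beta(G)-\beta(G_+)-\beta(G_-).
\end{equation}
For an arbitrary diagram, $|D|$ denotes its number of connected components, and $g_T(D)$ denotes the sum of their Turaev genera. The next lemma is standard; compare \cite{T88,DL11}.

\begin{lemma}
\label{lem:tait}
Let $D$ be a diagram of a link $L$.
\begin{enumerate}
\item Resolving a crossing does not increase $g_T(D)$.
\item If $D$ is connected and $g_T(D)=0$, then the edges of any cycle of $G$ have a common sign. If $D$ is also prime, then it is alternating.
\item If $D$ is connected and $L$ is a split union of $r$ nonempty links, then $g_T(D)\geq r-1$.
\item Let $Z_1,\dots,Z_r$ be distinct non-split sublinks, each split from the rest of $L$. With at most $2g_T(D)$ exceptions, $Z_i$ by itself forms a connected component of $D$ of Turaev genus zero.
\end{enumerate}
\end{lemma}
\begin{proof}
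For a suitable shading a resolution deletes an edge of $G$, so (1) follows from Equation \eqref{eq:tait}. So does (2).

For (3), consider the Goeritz form $\sum_{uv}\pm(\phi(u)-\phi(v))^2$ on real functions on the vertices of $G$ modulo constants. Its nullity is the first Betti number of the double branched cover, which is at least $r-1$. The form is positive definite on the functions that are constant on the components of $G_-$, and negative definite on those that are constant on the components of $G_+$. Therefore $(r-1)+(k(G_-)-1)+(k(G_+)-1)\leq v(G)-1$.

By (3), a component of $D$ that carries $j\geq 1$ of the exceptions in (4) has Turaev genus at least $\max\{1,j-1\}\geq j/2$.
\end{proof}

\subsection{Tangles and alternating links}
Shade a $4$-end tangle diagram $T$ so that its top and bottom faces $u$ and $v$ are shaded. Its \textit{fraction} $F(T)$ is the conductance between $u$ and $v$ in its Tait graph, where each edge has conductance $\pm1$ according to its sign \cite{GK}. Rational tangles are classified by their fractions, and the crossingless tangle in which $u$ and $v$ merge has fraction $\infty$. When it is defined, $F(T)$ is the boundary slope that is rationally null-homologous in the double branched cover of $T$. It therefore transforms like any other slope when the coordinates on the boundary sphere change. Slopes $a/b$ and $a'/b'$ are \textit{neighbors} if $|ab'-a'b|=1$. Every neighbor of a positive rational number lies in $[0,\infty]$.

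We use one case of the classification of Conway spheres in Montesinos links \cite{Oertel,BS}.

\begin{theorem}[Bonahon, Siebenmann, Oertel]
\label{thm:pretzel}
Every incompressible Conway sphere of the pretzel link $P(2,\dots,2)$ with eight columns is isotopic, preserving the link, to a sphere enclosing some consecutive columns.
\end{theorem}

We also use two theorems on alternating links \cite{Menasco,MT}.

\begin{theorem}[Menasco, Thistlethwaite]
\label{thm:flype}
A reduced prime alternating diagram represents a prime non-split link. Any two such diagrams of a link are related by flypes and isotopies of the projection sphere, compatibly with a labeling of the link components.
\end{theorem}

\subsection{Cuts in graphs}
The following statement is a case of the bound on the number of important cuts \cite{Marx,CLL}; see \cite[Theorem 8.11]{Cygan}.

\begin{theorem}[Marx; Chen, Liu, Lu]
\label{thm:cuts}
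Let $v$ be a vertex of a finite graph, and let $\mathcal T$ be a set of other vertices. Among the connected sets $U$ with $v\in U$, $U\cap\mathcal T=\emptyset$, and $|\partial U|\leq m$, at most $4^m$ are maximal under inclusion.
\end{theorem}

\section{Construction of the links}
\label{sec:links}

In this section, we define the links and establish their elementary properties. A \textit{clasp} in a signed plane graph is a pair of edges of the same sign that bound a bigon. If all edges are grouped into clasps, then the associated link is a chainmail link (see \cite{Agol}). It has an unknotted component for each vertex, and these components are clasped as the graph prescribes. Fix $g$, $s_A$, and $s_B$ as in Theorem \ref{thm:main}, and fix $n\geq 10$.

An \textit{$A$-site} is the plane graph on the left of Figure \ref{fig:site}. It consists of two wheels with five spokes, in which every edge is replaced by a positive clasp, together with a negative clasp $xx'$ and a single positive edge $zz'$. Its vertices $p$ and $q$ lie on the outer face. Reversing all signs gives a \textit{$B$-site}.

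\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,
 cl/.style={double,double distance=1.2pt},
 vx/.style={circle,fill,inner sep=1.7pt}]
\coordinate (h) at (0,0);
\coordinate (a) at (1,0);
\coordinate (z) at (.31,.95);
\coordinate (b) at (-.81,.59);
\coordinate (p) at (-.81,-.59);
\coordinate (x) at (.31,-.95);
\coordinate (H) at (3,0);
\coordinate (A) at (2,0);
\coordinate (Z) at (2.69,.95);
\coordinate (B) at (3.81,.59);
\coordinate (q) at (3.81,-.59);
\coordinate (X) at (2.69,-.95);
\draw[cl] (a)--(z)--(b)--(p)--(x)--cycle;
\draw[cl] (A)--(Z)--(B)--(q)--(X)--cycle;
\foreach \w in {a,z,b,p,x} \draw[cl] (h)--(\w);
\foreach \w in {A,Z,B,q,X} \draw[cl] (H)--(\w);
\draw (z)--node[above]{$+$}(Z);
\draw[cl,red] (x)--node[below]{$-$}(X);
\foreach \w in {h,a,z,b,p,x,H,A,Z,B,q,X} \node[vx] at (\w) {};
\node[above=2pt] at (z) {$z$};
\node[above=2pt] at (Z) {$z'$};
\node[below=2pt] at (x) {$x$};
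\node[below] at (X) {$x'$};
\node[left=2pt] at (p) {$p$};
\node[right=2pt] at (q) {$q$};
\begin{scope}[xshift=6.3cm]
\coordinate (z) at (1.6,1.3);
\coordinate (b) at (1.15,.35);
\coordinate (p) at (1.05,-.4);
\coordinate (x) at (.4,-1.1);
\coordinate (a) at (-.8,.4);
\coordinate (h) at (.25,.15);
\coordinate (B) at (4,.8);
\coordinate (q) at (4,-.5);
\coordinate (X) at (2.8,-1.1);
\coordinate (A) at (2.1,0);
\coordinate (H) at (3.05,.1);
\draw[cl] (a)--(z)--(b)--(p)--(x)--cycle;
\draw[cl] (A)--(z)--(B)--(q)--(X)--cycle;
\foreach \w in {a,z,b,p,x} \draw[cl] (h)--(\w);
\foreach \w in {A,z,B,q,X} \draw[cl] (H)--(\w);
\draw[cl] (x)--(X);
\foreach \w in {h,a,z,b,p,x,H,A,B,q,X} \node[vx] at (\w) {};
\node[above=2pt] at (z) {$z$};
\node[below=2pt] at (x) {$x$};
\node[below] at (X) {$x'$};
\node[right=2pt] at (p) {$p$};
\node[right=2pt] at (q) {$q$};
\end{scope}
\end{tikzpicture}
\caption{Left: an $A$-site. Right: the Tait graph $G_J$ of an alternating diagram of the same link. Double lines are clasps, and unmarked clasps are positive.}
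\label{fig:site}
\end{figure}

A \textit{net} is obtained from the $n\times n$ grid graph by subdividing every edge once and replacing the resulting edges by clasps of a common sign. The grid vertices are \textit{posts}, the subdivision vertices are \textit{rings}, and two opposite corner posts are the \textit{terminals}. A ring is \textit{central} if both of its posts lie in columns $3,\dots,n-2$. The four posts and four rings around a face of the grid form a \textit{square}, whose link is the pretzel link of Theorem \ref{thm:pretzel} or its mirror image.

A \textit{chain} is a sequence of $2g$ nets of alternating signs, in which the second terminal of each net is identified with the first terminal of the next. Arrange $s_A$ $A$-sites and $s_B$ $B$-sites in a circle, and join the vertex $q$ of each site to the vertex $p$ of the next by a chain with these vertices as its extreme terminals. When $g=2$, the single chain returns to the same site. Let $G$ be the resulting signed plane graph, let $D_0$ be its diagram, and let $L$ be its link.

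We give vertices and the corresponding components the same names; $z$ and $z'$ together give one component. Every component is unknotted. The \textit{linking graph} $\Gamma$ has the components of $L$ as vertices, two of them being adjacent when their linking number is nonzero. It is obtained from $G$ by contracting the edges $zz'$ and replacing each clasp by one edge, and it is $2$-connected.

\begin{proposition}
\label{prop:D0}
The diagram $D_0$ has Turaev genus $g$, exactly $3s_A$ $A$-chords, and exactly $3s_B$ $B$-chords. Moreover, $\Span V_L(t)=c(D_0)-g$.
\end{proposition}
\begin{proof}
The quantity $v(G)-k(G_+)-k(G_-)$ is zero for a disjoint union of sites. Attaching a net affects it in the same way as attaching one edge of the same sign between the terminals. Attaching a path of $2g$ edges with alternating signs adds $2g-1$ to $v(G)$ and $2g-2$ to $k(G_+)+k(G_-)$. There are $g-1$ chains, so Equation \eqref{eq:tait} gives $g_T(D_0)=g$.

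The $A$-chords are the bridges of $G_+$ and the negative edges whose ends are connected in $G_+$. These are the edge $zz'$ and the two edges $xx'$ of each $A$-site. Different sites lie in different components of $G_+$, so the sum in Equation \eqref{eq:extreme} factors over the $A$-sites. In one site, the sets $Y$ that occur are the four subsets of the clasp $xx'$ and the set $\{zz'\}$. They contribute $1-2+1-1=-1$. Hence $a_M=\pm1$. The $B$-chords and $a_m$ are treated symmetrically.
\end{proof}

\begin{lemma}
\label{lem:spheres}
A sphere that misses $L$ bounds a ball that misses $L$, and a sphere that meets $L$ twice bounds a ball that meets $L$ in an unknotted arc. In particular, $L$ is non-split and prime, and $g_T(L)$ is realized by a prime diagram.

Let $R$ be a ring with posts $P$ and $P'$. Suppose that a sphere $S$ meets each of $P$ and $P'$ twice, meets no other component, and separates $R$ from all the remaining components. Then $S$ is incompressible, both for $L$ and for any square containing $R$.
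\end{lemma}
\begin{proof}
Linked components cannot be separated by a sphere. Since $\Gamma$ is $2$-connected, all components that miss a sphere with at most two punctures lie on one side of it. An arc on the other side is unknotted because its component is. Removing a trivial summand from a diagram lowers its number of crossings and does not increase its Turaev genus, so we can reach a prime diagram.

By parity, a compressing disk for $S$ separates the punctures on $P$ from those on $P'$. It cuts one side of $S$ into a ball missing $P$ and a ball missing $P'$. A square containing $R$ has a path from $P$ to $P'$ whose interior vertices lie on that side. For some consecutive pair on this path, one component lies in a ball that misses the other, which is impossible.
\end{proof}

We record three properties of the subgraph $\Gamma_{\mathcal N}\subset\Gamma$ of a net $\mathcal N$. Here $R$ is a central ring with posts $P$ and $P'$.
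\begin{enumerate}
\item[(N1)] Deleting at most $m$ vertices from $\Gamma_{\mathcal N}$ leaves a connected subgraph that omits at most $K(m)=6m^2$ vertices of $\Gamma_{\mathcal N}$.
\item[(N2)] Deleting $P$, $P'$, and their adjacent rings from $\Gamma_{\mathcal N}$ leaves a $2$-connected graph.
\item[(N3)] The only set of at most two vertices other than $R$ whose deletion separates $R$ from the majority of $\Gamma_{\mathcal N}$ is $\{P,P'\}$. The graph $\Gamma-\{P,P',R\}$ is connected.
\end{enumerate}
For (N1), we may assume $n>m$. The undamaged rows and columns then form a connected graph that omits at most $m^2$ posts, and each post has at most four rings. Properties (N2) and (N3) can be read from the grid, where each post of a central ring has three otherwise disjoint paths into the rest of the net.

Let $J$ be the link of a site. A \textit{tail} at $p$ is a set of components of the chain attached at $p$ that contains $p$ and is connected in $\Gamma$. Tails at $q$ are defined in the same way.

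\begin{lemma}
\label{lem:site}
Let $\mathcal P$ and $\mathcal Q$ be tails at $p$ and $q$ that are disjoint and not joined by an edge of $\Gamma$. In a Turaev genus zero diagram of $J\cup\mathcal P\cup\mathcal Q$, no face borders both $\mathcal P$ and $\mathcal Q$.
\end{lemma}
\begin{proof}
We may assume that $J$ comes from an $A$-site. Flype the crossing $zz'$ across the left wheel. This identifies $z$ with $z'$, reflects that wheel about the axis through $z$ and $x$, and puts a positive edge in series with the negative clasp. Their total resistance is $1-\frac12=\frac12$, so they can be replaced by a positive clasp. Hence $J$ has the prime alternating diagram with Tait graph $G_J$ shown in Figure \ref{fig:site}.

In this diagram, the faces bordering the component $p$ correspond to the vertex $p$, its neighbors, and the faces of $G_J$ at $p$. The same description holds for $q$, and so no face borders both. Deleting an edge from $G_J$ leaves it $2$-connected, and no two adjacent vertices separate $G_J$. Thus a flype can only move a crossing past the other crossing of its clasp or past the rest of the diagram. Neither move changes the labeled projection up to homeomorphism of the sphere. By Theorem \ref{thm:flype}, $p$ and $q$ share no face in any prime alternating diagram of $J$.

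Now suppose the lemma fails, and choose the tails and the diagram with as few crossings as possible. If the diagram is prime, then it is alternating by Lemma \ref{lem:tait}, and its link is prime. A tail with more than one component would give a nontrivial connected summand. Hence the link is $J$, contrary to the previous paragraph.

Otherwise some circle meets the diagram in two points of a component $C$ and has crossings on both sides. The linking graph of $J$ is $2$-connected, so the components of $J$ other than $C$ lie on one side. Replace the other side by a simple arc. The Turaev genus remains zero. As $C$ is unknotted, the new link is a sublink, again consisting of $J$ and two tails. A tail that meets the discarded side contains $C$, so at most one tail does. It follows that the face bordering both tails survives and still borders both. This contradicts minimality.
\end{proof}

\section{Visible rings}
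\label{sec:visible}

In this section, $D$ is an arbitrary prime diagram of $L$. A ring $R$ is \textit{visible} in $D$ if there is a set $X$ of crossings such that
\begin{itemize}
\item $|\partial X|=4$, and $X$ contains every crossing on $R$;
\item only $R$ and its two posts pass through $X$; and
\item every edge with both ends in $X$ is alternating.
\end{itemize}

\begin{theorem}
\label{thm:visible}
For each $h$ there is a number $f(h)$, independent of $n$, such that if $g_T(D)\leq h$, then all but at most $f(h)$ central rings of each net are visible in $D$.
\end{theorem}

Fix a net $\mathcal N$, and put $\mu=24h+32$. We may assume that $n$ is large in terms of $h$. A component is \textit{inside} a set $U$ of crossings if all crossings on it belong to $U$. Suppose $|\partial U|\leq m$. At most $m$ components are inside neither $U$ nor its complement, and linked components cross. Hence (N1) gives the following dichotomy.
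\begin{itemize}
\item[$(*)$] All but at most $K(m)$ components of $\mathcal N$ are inside $U$, or all but at most $K(m)$ are inside the complement of $U$.
\end{itemize}
We call $U$ \textit{large} in the first case and \textit{small} in the second.

\subsection{Spheres of least weight}
Let $R$ be a central ring of $\mathcal N$ with posts $P$ and $P'$. An \textit{$R$-sphere} is a sphere isotopic, preserving $L$, to the sphere around the two clasps of $R$ in $D_0$. Its four points on $L$ are its \textit{punctures}. Let $S$ be an $R$-sphere, and let $\Delta$ be a disk with $\Delta\cap S=\partial\Delta$ that meets $L$ at most once. By Lemma \ref{lem:spheres} and parity, $\partial\Delta$ bounds a disk in $S$ with as many punctures as $\Delta$, and replacing that disk by $\Delta$ gives an $R$-sphere. We call this a \textit{swap}.

At each crossing of $D$, join the two strands by a vertical \textit{crossing arc}. The \textit{weight} of $S$ is its number of intersections with the crossing arcs, and a crossing is \textit{hit} if $S$ meets its arc. Let $S$ have least weight among $R$-spheres.

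Let $\Sigma$ be either the Turaev surface or the projection sphere. We realize each face of $D$ on $\Sigma$ as a disk bounded by strands of $L$ and crossing arcs. Swaps along innermost disks remove all closed curves of intersection of $S$ with the faces, without changing the punctures or the hit crossings. The remaining arcs of intersection cut the faces into \textit{pieces}.

Cut $D$ at the punctures and the hit crossings, and call the resulting connected parts \textit{zones}. A face that misses $S$ has its boundary in one zone, and we count it as a face of that zone. For a zone $Q$, let $U_Q$ be its set of crossings and let $d(Q)$ be its number of ends. Then $d(Q)$ is even and positive, and $|\partial U_Q|\leq d(Q)$. Let $\chi(Q)\leq 1$ be the Euler characteristic of $Q$ together with its faces, keeping all ends distinct.

The boundary of a piece that meets $S$ alternates between arcs of $S$ and intervals of the face boundary. Such an interval is a \textit{gap} if it lies in a crossing arc. Otherwise it is a \textit{run}, and it follows one zone from one end to another. A zone $Q$ has $d(Q)$ runs. A \textit{bigon} is a piece bounded by one arc and one interval. Let $r(Q)$ be the number of runs of $Q$ that do not lie on bigons, and define
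\[\kappa(Q)=\frac{d(Q)}4+\frac{r(Q)}2-\chi(Q)\in\tfrac12\mathbb Z.\]

Suppose that $\chi(Q)=1$ and no end of $Q$ is a puncture. Let $\widehat Q\subset S^3$ be the union of the strands of $Q$, the crossing arcs at $U_Q$, the faces of $Q$, and the bigons along its runs. If two ends of $Q$ are consecutive on a strand through a hit crossing, pull them slightly apart. Then $\widehat Q$ is contractible, meets $L$ only in the strands of $Q$, and meets $S$ in the arcs of its bigons.

If also $r(Q)=0$, these arcs form a simple closed curve, and $\widehat Q$ is a disk parallel to $\Sigma$ once the crossing arcs at $U_Q$ are collapsed. A regular neighborhood of $\widehat Q$ on its side of $S$ is then a ball $B(Q)$. Its boundary consists of an annulus in $S$ and two disks $\Delta_+$ and $\Delta_-$, on the upper and lower sides of $\widehat Q$ with respect to $\Sigma$. At an end where the strand passes over the hit crossing, the two adjacent bigons hang from the strand down to $S$ like a tent. The strand therefore leaves $B(Q)$ through $\Delta_+$. At an end where it passes under, it leaves through $\Delta_-$. If the edges of $Q$ are alternating on $\Sigma$, then every run joins ends of opposite kinds, and so
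\begin{equation}
\label{eq:disks}
|\Delta_+\cap L|=|\Delta_-\cap L|=d(Q)/2.
\end{equation}

\begin{lemma}
\label{lem:count}
Suppose that every edge joining two hit crossings is alternating on $\Sigma$. Then $\kappa(Q)\geq0$ for every zone $Q$, and
\[\sum_Q\kappa(Q)\leq 2-\chi(\Sigma).\]
Moreover, a zone with two ends contains no crossings.
\end{lemma}
\begin{proof}
Let $d(Q)=2$. As $D$ is prime, $U_Q$ is empty or contains every crossing. In the latter case, punctured edges of $P$ and $P'$ would each give $Q$ two ends. So $Q$ is a segment of an edge.

The frontier of a neighborhood of a bigon, on its side of $S$, is a disk with boundary on $S$. For a bigon along a gap, this disk misses $L$, and the swap lowers the weight by two. For a bigon along a segment from a puncture to a hit crossing, it meets $L$ once, and the swap lowers the weight by one. For a bigon along a segment between two punctures, it compresses $S$. None of these bigons can occur.

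If $\kappa(Q)<0$, then $d(Q)=2$ and $r(Q)=0$. Thus $Q$ is an edge joining two hit crossings, with a bigon on each side. By Equation \eqref{eq:disks}, each of $\Delta_\pm$ meets $L$ once. These disks miss the crossing arcs, while the annulus $B(Q)\cap S$ meets them twice. This annulus separates one puncture of $S$ from the other three. Swapping along the disk whose boundary is on the side with three punctures removes the annulus and lowers the weight. Hence $\kappa(Q)\geq 0$.

Collapse the crossing arcs. We obtain a cell decomposition of $\Sigma$ whose vertices are the crossings and punctures, whose edges are the segments of $D$ and the arcs of $S$, and whose $2$-cells are the pieces. Let $w$ be the number of hit crossings, and let $j(\pi)$ be the number of arcs on a piece $\pi$. Every arc has two sides, so
\[\chi(\Sigma)=(w+4)+\sum_Q\bigl(\chi(Q)-d(Q)\bigr)+\sum_{j(\pi)\geq1}\Bigl(1-\frac{j(\pi)}2\Bigr).\]
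Counting ends gives $\sum_Q d(Q)=4w+8$. Every bigon lies along a run, so the last sum is at most $\frac12\sum_Q(d(Q)-r(Q))$. Together these give $\chi(\Sigma)\leq 2-\sum_Q\kappa(Q)$.
\end{proof}

\begin{lemma}
\label{lem:large}
Let $\Sigma$ be the Turaev surface. Some zone $Q$ has $d(Q)\leq\mu$ and $U_Q$ large.
\end{lemma}
\begin{proof}
Call a zone \textit{special} if $\kappa(Q)>0$ or one of its ends is a puncture, and \textit{ordinary} otherwise. By Lemma \ref{lem:count}, there are at most $4h+8$ special zones. Since $d(Q)\leq4\kappa(Q)+4$, they have at most $\mu$ ends in total. An ordinary zone has $\chi(Q)=1$, and $(d(Q),r(Q))$ is $(2,1)$ or $(4,0)$. In either case $\widehat Q\cap S$ is connected. Let $\mathcal B$ be the $2$-connected graph from (N2). Its members miss $S$ and lie on the side opposite to $R$.

First suppose that an ordinary zone $Q$ meets two members of $\mathcal B$. Then $d(Q)=4$, and each of $\Delta_\pm$ meets $L$ twice. The disk $\Delta_+$ cuts its side of $S$ into two balls. A member of $\mathcal B$ meets it an even number of times, so at most one member meets it. The other members form a connected subgraph of $\Gamma$, and hence lie in one of the two balls. One of them meets $Q$, so this is the ball containing $B(Q)$. The same holds for $\Delta_-$. Therefore all but at most two members of $\mathcal B$ lie in $B(Q)$, and $U_Q$ is large.

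Now suppose that no ordinary zone meets two members of $\mathcal B$. We claim that each $C\in\mathcal B$ meets a special zone. Assume that $C$ does not, and let $C'$ be a neighbor of $C$ in $\mathcal B$. Wherever $C$ passes a hit crossing, slide it along the crossing arc to the nearest point of $S$. Each passage of $C$ through a zone $Q$ can then be homotoped within $\widehat Q$ into $\widehat Q\cap S$. These homotopies avoid $C'$, as does the sphere $S$. So $C$ is null-homotopic in the complement of $C'$, although the two are linked. This proves the claim.

At most $\mu$ members of $\mathcal B$ contain an end of a special zone, and each other member is inside $U_Q$ for a special zone $Q$. One special zone thus accounts for at least $(|\mathcal B|-\mu)/(4h+8)$ members. For large $n$ this exceeds $K(\mu)$, and $(*)$ shows that $U_Q$ is large.
\end{proof}

\subsection{Localizing the sphere}
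The next lemma confines $R$ to a small part of the planar diagram.

\begin{lemma}
\label{lem:local}
If the central ring $R$ is not visible, then it is inside a small connected set $\Omega$ with $|\partial\Omega|\leq\mu$ that contains a cycle essential on $\Sigma_D$.
\end{lemma}
\begin{proof}
Place $L$ in the interior of a collar $S^2\times I$ of the projection sphere, and take $Q$ from Lemma \ref{lem:large}. Let $W\subset S^2$ be a thin neighborhood of the connected graph formed by $U_Q$ and the unpunctured edges between its crossings. The sphere $S$ misses these edges and the crossing arcs at $U_Q$, so we can push it off $W\times I$ without changing its weight. The closure of $S^2-W$ is a union of disks $E$, each meeting $D$ in at most $\mu$ boundary points. The disks $E\times\partial I$ miss $L$ and the crossing arcs. Swaps make $S$ disjoint from them without raising its weight, and then $S$ lies in one ball $E\times I$.

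If $D\cap E$ is disconnected, or has a separating edge between two crossings, cut $E$ along an arc $\tau$ that exhibits this and meets $D$ at most once. Neither half has more boundary points on $D$ than $E$ has. Swaps along subdisks of $\tau\times I$ move $S$ over one half, again without raising its weight. After finitely many steps, $D\cap E$ is connected and no edge between its crossings separates it. The ball $E\times I$ contains $R$, since its complement contains components that $S$ separates from $R$.

Let $\Omega_0$ be the set of crossings in $E$. Let $\Omega$ be the complement of the component of $D-\Omega_0$ that contains $U_Q$. Then $\Omega$ is small, $|\partial\Omega|\leq\mu$, and $R$ is inside $\Omega$. Both $\Omega$ and its complement are connected. The graph induced on $\Omega$ has no bridge, because a bridge would cut off a set disjoint from $\Omega_0$ with just one boundary edge.

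Suppose that every edge with both ends in $\Omega$ is alternating in the plane. All hit crossings lie in $\Omega$, so Lemma \ref{lem:count} applies with $\Sigma=S^2$. It shows that every zone has at most four ends. All punctures are on edges incident to $\Omega$, so the complement of $\Omega$ lies in one zone $Q'$. This zone is on the side of $S$ opposite to $R$. Let $X\subset\Omega$ be the complement of $U_{Q'}$. Then $X$ is small, $R$ is inside $X$, and $|\partial X|=4$. At most two components pass through $\partial X$. By (N3) they are $P$ and $P'$, and only $P$, $P'$, and $R$ meet $X$. Thus $R$ is visible, contrary to hypothesis.

Hence some edge $e$ with both ends in $\Omega$ is non-alternating. Since $e$ is not a bridge of $\Omega$ and the complement of $\Omega$ is connected, one of the two planar faces at $e$ has all its crossings in $\Omega$. As $D$ is prime, these two faces are bounded by cycles whose only common edge is $e$. Push the two cycles into their respective corners at the crossings. On $\Sigma_D$ they then cross exactly once, in the half-twisted band along $e$. So both cycles are essential.
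\end{proof}

The first step of the next proof is the anti-isolation argument from the theory of graph cuts; compare \cite{PW}.

\begin{proof}[Proof of Theorem \ref{thm:visible}]
Let $R_1,\dots,R_N$ be central rings of $\mathcal N$ that are not visible, and let $\Omega_1,\dots,\Omega_N$ be the sets from Lemma \ref{lem:local}. We bound $N$ in terms of $h$. Choose a crossing $t_i$ on each $R_i$. Each $\Omega_i$ meets at most $K(\mu)$ rings of $\mathcal N$. After passing to a subfamily of size at least $N/(2K(\mu)+1)$, we may assume that $t_j\in\Omega_i$ only when $i=j$.

Suppose that a crossing $v$ lies in at least two of the sets, so that it is none of the $t_j$. If $v\in\Omega_i$, then the component of $\Omega_i-t_i$ containing $v$ avoids all the $t_j$, is adjacent to $t_i$, and has at most $\mu+4$ boundary edges. It lies in one of the maximal sets of Theorem \ref{thm:cuts}, and each of those is adjacent to at most $\mu+4$ of the $t_j$. Hence every crossing lies in at most $\nu=(\mu+4)4^{\mu+4}$ of the sets $\Omega_i$.

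If $\Omega_j$ meets $\Omega_i$ and $j\neq i$, then $\Omega_j$ contains an edge of $\partial\Omega_i$, because it is connected and contains $t_j$. So each $\Omega_i$ meets at most $\mu\nu$ others. Dividing the size of the family by at most $\mu\nu+1$, we may assume that the sets are disjoint.

Their essential cycles are then disjoint and fall into at most $3h$ isotopy classes on $\Sigma_D$. It remains to bound the size of a class. Put $\ell=K(2\mu)+3$, and suppose that the cycles of $\Omega_1,\dots,\Omega_{2\ell}$ are parallel and occur in this order in an annulus. Let $U$ consist of the crossings that lie between the cycles of $\Omega_1$ and $\Omega_\ell$ and belong to neither set. Then $\partial U\subset\partial\Omega_1\cup\partial\Omega_\ell$. The rings $R_2,\dots,R_{\ell-1}$ are inside $U$, and $R_{\ell+1},\dots,R_{2\ell}$ are inside its complement. This contradicts $(*)$.
\end{proof}

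\section{Proof of the main theorem}
\label{sec:proof}

In this section, we delete visible rings in order to cut the chains, and we track the effect on the Turaev genus. Let $D$ be a prime diagram of $L$ with $g_T(D)\leq h$.

\begin{lemma}
\label{lem:delete}
The visible rings $R$ lie in disjoint, connected, alternating $4$-end tangles $T_R$ of $D$, each consisting of $R$ and an arc of each of its posts. The ring $R$ can be deleted from the link by replacing $T_R$ with a connected tangle or a crossingless tangle. This does not increase the Turaev genus of the diagram, whichever other such replacements have been made.
\end{lemma}
\begin{proof}
For each visible ring choose a minimal set $X$ as in the definition. Let $X$ and $X'$ belong to different rings. Each ring is inside the corresponding difference $X-X'$ or $X'-X$, and
\[|\partial(X-X')|+|\partial(X'-X)|\leq|\partial X|+|\partial X'|=8.\]
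As $D$ is prime, both terms on the left equal four. Minimality gives $X\cap X'=\emptyset$. Primeness also shows that $X$ and its complement are connected, so $X$ is the set of crossings of a connected $4$-end tangle $T_R$.

Consider a square containing $R$. By Lemma \ref{lem:spheres} and Theorem \ref{thm:pretzel}, the sphere around $T_R$ is isotopic, for this sublink, to the sphere around the two clasps of $R$ in $D_0$. In the coordinates of $D_0$, those clasps form the tangle $\pm(\frac12+\frac12)$ of fraction $\pm1$, and deleting $R$ leaves the tangle $\infty$. Therefore $T_R-R$ is a rational tangle whose fraction $\rho$ is a neighbor of $F(T_R)$.

Since $T_R$ is connected and alternating, $F(T_R)$ is finite and nonzero and has the sign of the Tait edges of $T_R$. Say this sign is positive. Then $\rho\in[0,\infty]$. If $\rho\neq0,\infty$, then $T_R-R$ has a connected diagram with positive Tait edges. In Equation \eqref{eq:tait}, any such tangle has the same effect as a single positive edge, so the Turaev genus is unchanged. If $\rho$ is $0$ or $\infty$, replace $T_R$ by that single crossing, resolve it, and apply Lemma \ref{lem:tait}(1).
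\end{proof}

From now on, deleting a visible ring means making this replacement. Call $R$ \textit{flat} if the replacement is crossingless. If the posts of $R$ lie in different components of the diagram after $R$ is deleted, then $R$ is flat.

Let $R$ be flat, and shade the diagram so that the two faces merged by its deletion are shaded. The \textit{handedness} of $R$ is the common sign of the Tait edges of $T_R$ for this shading. In $D_0$, all rings of a net have one handedness, and consecutive nets of a chain have opposite handedness. Call a visible ring \textit{faithful} if it is not flat or has the same handedness in $D$ as in $D_0$. A \textit{cross section} of a net is the set of $n$ rings that join two consecutive columns.

\begin{lemma}
\label{lem:section}
If $n$ is large in terms of $h$, then each net has a cross section of visible rings, at least one of which is faithful.
\end{lemma}
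\begin{proof}
By Theorem \ref{thm:visible}, there are four consecutive columns such that every ring with both posts in these columns is visible. Take the cross section between the middle two, and choose $2h+1$ disjoint squares between those two columns. For the purpose of this proof, delete all rings that are adjacent to these squares but do not belong to them. Each chosen square is then split from the rest of the link. By Lemma \ref{lem:tait}(4), one of them forms a connected diagram $D'$ of Turaev genus zero.

Let $R$ be a ring of this square in the cross section, and suppose it is flat. Write $D'$ as the closure of a sum $T_R+T'$, so that deleting $R$ merges the top and bottom faces $u$ and $v$. As in Lemma \ref{lem:delete}, the sphere between the two tangles is isotopic to the standard one. The isotopy preserves the slope $\infty$, since that is the slope of $T_R-R$. A change of coordinates fixing $\infty$ adds an integer to $F(T_R)$ and subtracts it from $F(T')$. Hence $F(T_R)+F(T')=4\varepsilon$, where $\varepsilon$ is the handedness of $R$ in $D_0$.

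By Lemma \ref{lem:tait}(2), every edge on a path from $u$ to $v$ in the Tait graph of $T'$ has the same sign as the edges of $T_R$. The total conductance $F(T_R)+F(T')$ has that sign too. So the handedness of $R$ in $D$ is $\varepsilon$.
\end{proof}

\begin{theorem}
\label{thm:genus}
If $n$ is large in terms of $g$, then $g_T(L)=g$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:D0} gives $g_T(L)\leq g$. Suppose that $g_T(L)\leq h=g-1$, and let $D$ be a prime diagram realizing $g_T(L)$. In each net choose a cross section as in Lemma \ref{lem:section}, and delete all of its rings except for one faithful ring. For a diagram $D'$, put
\[\Phi(D')=g_T(D')-|D'|.\]
At this stage $\Phi\leq g-2$. We show that, in each chain in turn, one more ring can be deleted so that $\Phi$ decreases.

Let $D'$ be the current diagram, and let $R_1,\dots,R_{2g}$ be the retained faithful rings of the next chain, in order. Let $Y_j$ be the part of the chain between $R_j$ and $R_{j+1}$. It is non-split, and it becomes split from the rest of the link if all the $R_i$ are deleted. Since $2g-1>2h$, Lemma \ref{lem:tait}(4) shows that some $Y_j$ then forms a connected component of the diagram by itself. Among the tangles $T_{R_i}$, only those of $R_j$ and $R_{j+1}$ meet $Y_j$. So $Y_j$ already forms a component of the diagram $D''$ obtained from $D'$ by deleting these two rings. Both rings are therefore flat, and they have opposite handedness.

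Consider the posts of $R_j$ and $R_{j+1}$ that are not in $Y_j$. If they lie in different components of $D''$, then deleting $R_j$ from $D'$ increases the number of components, and so $\Phi$ decreases.

Suppose instead that they lie in one component of $D''$. An annulus in $S^2$ separates that component from $Y_j$. The tangles of $R_j$ and $R_{j+1}$ cut this annulus into two distinct faces $u$ and $v$ of their component of $D'$, and both tangles run between $u$ and $v$. In the Tait graph, $u$ and $v$ are thus joined by a positive path and by a negative path. We may replace $T_{R_j}$ by a single edge $uv$ without changing the Turaev genus, and deleting $R_j$ then amounts to contracting this edge. The contraction removes one vertex and preserves the numbers of components of the positive and negative subgraphs. By Equation \eqref{eq:tait}, the Turaev genus drops by one, and again $\Phi$ decreases.

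After all $g-1$ chains have been cut in this way, $\Phi\leq-1$. Hence some component $D_1$ of the final diagram has Turaev genus zero. The final link is a split union of $g-1$ non-split links, each consisting of a site with two tails as in Lemma \ref{lem:site}. By Lemma \ref{lem:tait}(3), $D_1$ represents exactly one of them, say $J\cup\mathcal P\cup\mathcal Q$.

Each chain was cut at a flat ring, so its two parts are joined by an arc that otherwise misses the diagram. Going around the circle of sites, these arcs and the other components of the diagram give a path from $\mathcal Q$ to $\mathcal P$ whose interior misses $D_1$. Thus a face of $D_1$ borders both tails. This contradicts Lemma \ref{lem:site}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Non-split links of Turaev genus zero are alternating, so they are adequate and satisfy the equation. The case $g=1$ is \cite[Theorem 1.1]{QCL}.

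Let $g\geq2$, and take $n$ large. The link $L$ is prime and non-split by Lemma \ref{lem:spheres}, and $g_T(L)=g$ by Theorem \ref{thm:genus}. Proposition \ref{prop:D0} and Inequality \eqref{eq:span} give
\[c(D_0)-g=\Span V_L(t)\leq c(L)-g.\]
Hence $D_0$ is a minimum crossing diagram and $\Span V_L(t)=c(L)-g$. This diagram has $3s_A$ $A$-chords and $3s_B$ $B$-chords, so Theorem \ref{thm:minimal} shows that $L$ is not adequate. Different values of $n$ give links with different numbers of components.
\end{proof}

\section{Consequences and applications}
\label{sec:cor}

Two stronger conjectures have been proposed alongside Conjecture \ref{conj:QCL}. Qazaqzeh, Chbili, and Lowrance \cite[Conjecture 3.3]{QCL} conjectured that the Kauffman polynomial satisfies $\Span_aF_L(a,z)\leq c(L)-2g_T(L)$. Del Valle V\'ilchez and Lowrance \cite[Conjecture 1.1]{VL} conjectured that the arc index of a prime non-split link satisfies $\alpha(L)\leq c(L)+2-2g_T(L)$. These papers confirm the inequalities in Turaev genus zero and one. Both fail in every other genus.

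\begin{corollary}
\label{cor:kauffman}
For every $g\geq2$, there are infinitely many prime non-split links $L$ of Turaev genus $g$ with $\Span_aF_L(a,z)>c(L)-2g$.
\end{corollary}
\begin{proof}
We use the argument of the first proof in \cite{QCL}. Take $L$ and $D_0$ as above, write $c=c(D_0)=c(L)$, and let $\sum u_{r,s}a^rz^s$ be the regular isotopy Kauffman polynomial of $D_0$. Thistlethwaite proved that $u_{r,s}\neq0$ implies $|r|+s\leq c$, and that the diagram is adequate if both lines $\pm r+s=c$ carry nonzero coefficients; see \cite{T88} and \cite[Theorem 3.1]{QCL}.

The substitution $a=-A^3$, $z=A+A^{-1}$ gives the Kauffman bracket. Since $a_M\neq0$, some $u_{r,s}\neq0$ has $3r+s\geq c+2|\sigma_A(D_0)|-2$. Then $r\geq|\sigma_A(D_0)|-1$, with equality only if $r+s=c$. Likewise, some $u_{r',s'}\neq0$ has $-r'\geq|\sigma_B(D_0)|-1$, with equality only if $-r'+s'=c$. As $D_0$ is not adequate, one of these inequalities is strict. Therefore
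\[r-r'>|\sigma_A(D_0)|+|\sigma_B(D_0)|-2=c-2g.\qedhere\]
\end{proof}

\begin{corollary}
For every $g\geq2$, there are infinitely many prime non-split links $L$ of Turaev genus $g$ with $\alpha(L)>c(L)+2-2g$.
\end{corollary}
\begin{proof}
Combine Corollary \ref{cor:kauffman} with the inequality $\alpha(L)\geq\Span_aF_L(a,z)+2$ of Morton and Beltrami \cite{MB}.
\end{proof}

\end{document}
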